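\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\nd}{\noindent}
\newcommand{\Res}{\operatorname*{Res}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{All exactly solvable cases of the multicomponent holographic dark energy model with generalized entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Entropic cosmology attributes the present acceleration of the universe to the entropy of the Hubble horizon. With matter, radiation and a power-law correction to the entropy, the Hubble parameter obeys a Chini equation, which has been regarded as unsolvable and studied numerically. We determine all the parameters for which this equation can be solved exactly. In terms of the difference $n=d-\Delta$ of the entropy exponents and the coupling $C_d$, they form the lines $n=0,\pm2$, the hyperbola $(3-2C_d)(n+2)=8$ and six isolated points. In all other cases we prove that no first integral is differentially algebraic. This excludes a general solution by quadratures, and also one in hypergeometric, elliptic or Painlev\'e functions. We obtain the corresponding classification for any finite number of subdominant corrections with arbitrary real exponents. We also show that, with one correction, a cosmic history with non-negative matter density at all past times requires $n<0$ and $C_d<0$.
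\end{abstract}

\section{Introduction}

In the entropic cosmology of Easson, Frampton and Smoot \cite{EFS1,EFS2}, the Hubble horizon has an entropy $S$ and a temperature $T$, which produce the force
\begin{equation}
F=-T\frac{dS}{dr_H},
\end{equation}
\nd where $r_H=c/H$ is the Hubble radius. The resulting negative pressure takes the place of dark energy. The simplest models give a term proportional to $H^2$, which cannot produce a transition from deceleration to acceleration \cite{BS,ZT1,GS}. Other powers of $H$ arise from generalized entropies \cite{KK} or from corrections to the leading entropy \cite{EFS2}. Zamora and Tsallis \cite{ZT2} solved the model with one fluid and one power-law correction.

Abaca and Zamora \cite{AZ} added radiation and arrived at a Chini equation. Its Chini invariant is in general not constant, so they considered the equation unsolvable and integrated it numerically. Their solutions suggested that a behaviour close to $\Lambda$CDM needs a correction that dominates the main term of the entropy. Recent fits of a related model with an $H^4$ term also rely on numerical and perturbative solutions \cite{Ren}. However, the failure of one method of integration does not decide whether an equation is solvable.

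The closest mathematical results concern integration by quadratures. With one correction the equation can be written as a planar Lotka--Volterra system, and the Liouvillian first integrals of such systems were classified in \cite{MO,CGL}. Polynomial cases give Li\'enard systems, whose Liouvillian integrability was studied by Demina \cite{Demina}. These works do not exclude solutions in special functions. The handbooks \cite{Kamke,PZ} list such solutions, but do not prove that their lists are complete.

In this paper we settle the question for all real values of the parameters, allowing every function that satisfies algebraic differential equations. The solvable cases reduce to classical equations. The new result is that there are no others, together with its extension to several corrections. Section 2 presents the model and the notion of solvability. Section 3 contains the classification, its proof and a consequence for the cosmic history. Section 4 discusses the results.

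\section{Multicomponent model}

Following \cite{ZT2,AZ}, we take a flat, homogeneous and isotropic universe whose horizon has
\begin{equation}
\frac{S}{k_B}=A\left(\frac{r_H}{L_P}\right)^d+E\,\frac{(r_H/L_P)^\Delta-1}{\Delta},\qquad
T=\frac{T_P}{B}\left(\frac{r_H}{L_P}\right)^{1-d},
\end{equation}
\nd where $L_P$ and $T_P$ are the Planck length and temperature. The entropic pressure is
\begin{equation}
p_F=-\frac{C_dc^2}{4\pi G}H^2\left(1+D_{d,\Delta}H^{n}\right),\qquad n=d-\Delta,
\end{equation}
\nd with $C_d=dA/B$ and $D_{d,\Delta}=E(L_P/c)^n/(dA)$. It enters the continuity equation of the total density, while the Friedmann equation remains $H^2=8\pi G(\rho_m+\rho_r)/3$. Radiation scales as $a^{-4}$, with present fraction $\Omega_r>0$, so the energy supplied by $p_F$ goes to matter. For $x=H^2/H_0^2$ this gives the evolution equation of \cite{AZ},
\begin{equation}
a\frac{dx}{da}=2C_dD_{d,\Delta}H_0^n\,x^{1+n/2}-(3-2C_d)\,x-\frac{\Omega_r}{a^4}.
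\end{equation}
\nd With the notation
\begin{equation}
y=\frac{\Omega_r}{4a^4},\qquad m=1+\frac n2,\qquad \lambda=\frac{3-2C_d}{4},\qquad b=\frac12C_dD_{d,\Delta}H_0^n,
\end{equation}
\nd it becomes
\begin{equation}
y\frac{dx}{dy}=y+\lambda x-bx^m.
\label{main}
\end{equation}

Each further subdominant term in the entropy adds a power of $x$ with exponent larger than one. A cosmological constant, if desired, adds a constant. We therefore also consider
\begin{equation}
y\frac{dx}{dy}=y-V(x),\qquad V(x)=\sum_i b_ix^{m_i},\qquad m_i\in\{0\}\cup[1,\infty),
\label{many}
\end{equation}
\nd where the sum is finite, the exponents are distinct and $b_i\ne0$.

A function is \emph{differentially algebraic} if, together with all its partial derivatives, it generates a field of finite transcendence degree over $\mathbb C$. This class contains the elementary, Bessel, hypergeometric, elliptic and Painlev\'e functions with fixed parameters. It is closed under arithmetic operations, composition, integration of closed one-forms and passage to implicit functions. We call a first-order equation \emph{solvable} if it has a non-constant, analytic, differentially algebraic first integral on some open set. Complex variables and any branches of the powers are allowed. All the changes of variables below preserve solvability.

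For $m\ne0,1$ and $b\neq0$, a common rescaling of $x$ and $y$ sets $b=1$. We define
\begin{equation}
\sigma=\frac1m,\qquad \nu=\frac{m-1}{1-\lambda},\qquad \kappa=\lambda\nu=\nu+1-m,
\end{equation}
\nd the last two for $\lambda\ne1$. We will need three transformations.

First, the variables $\tilde x=(y/x)^{m-1}$ and $\tilde y=by^{m-1}$ satisfy Eq. (\ref{main}) with $\tilde b=1$ and
\begin{equation}
\tilde m=\frac{m}{m-1},\qquad \tilde\lambda=1-\lambda,\qquad\text{so that}\qquad \tilde\sigma=1-\sigma,\qquad\tilde\kappa=\frac1\kappa .
\label{dual}
\end{equation}
\nd We call this the dual equation.

Second, for $\lambda\ne1$ the variables $u=xy^{-\lambda}$ and $s=y^{1-\lambda}/(1-\lambda)$ give
\begin{equation}
\frac{du}{ds}=1+A_1s^{\kappa-1}u^m,\qquad A_1\ne0.
\label{tri}
\end{equation}

Third, if $\kappa=1/2$ we put $h=A_1u^m$ and $w=h+s^{1/2}$. Then $dw-dh=du/(2w)$, and we obtain the Abel equation
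\begin{equation}
\frac{dw}{dh}=1+A_2\frac{h^{N-1}}{w},\qquad A_2\ne0,
\label{abel}
\end{equation}
\nd with $N=\sigma$. Notice that Eq. (\ref{abel}) is also Eq. (\ref{tri}) with $m=-1$ and $\kappa=N$.

\section{Results}

\begin{theorem}\label{T1}
Let $n$ and $C_d$ be real and $b\ne0$. Eq. (\ref{main}) is solvable if and only if its parameters appear in the following table.
\end{theorem}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
Parameters of the model & Parameters of Eq. (\ref{main}) & Solution\\ \hline
$n=-2$ or $n=0$ & $m=0$ or $m=1$ & elementary\\
$n=2$ & $m=2$ & Bessel functions\\
$(3-2C_d)(n+2)=8$ & $\lambda m=1$ & one quadrature\\
$n=-1$, $C_d=-1/2$ & $m=1/2$, $\lambda=1$ & error function\\
$n=-1$, $C_d=1/6$ or $-7/6$ & $m=1/2$, $\lambda=2/3$ or $4/3$ & Airy functions\\
$n=-4$, $C_d=3/2$ & $m=-1$, $\lambda=0$ & error function\\
$n=-4$, $C_d=5/6$ or $13/6$ & $m=-1$, $\lambda=1/3$ or $-1/3$ & Airy functions\\ \hline
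\end{tabular}
\end{center}

\begin{theorem}\label{T2}
Let the highest term of $V$ be $bx^m$, with $m>1$. Eq. (\ref{many}) is solvable if and only if $V$ is a quadratic polynomial or
\begin{equation}
V(x)=b(x+x_0)^m-\frac{x+x_0}{m},
\label{family}
\end{equation}
\nd where $x_0=0$ unless $m$ is an integer.
\end{theorem}

We first give the solutions. To exclude all other cases, we show that solvability forces a certain linear equation to have a solution in the field of its coefficients. We then obtain three obstructions to such a solution.

\subsection{Exact solutions}

For $m=0$ and $m=1$, Eq. (\ref{main}) is linear. For example, $n=-2$ gives
\begin{equation}
\frac{H^2}{H_0^2}=\frac b\lambda+\left(1-\frac b\lambda-\frac{\Omega_r}{1+2C_d}\right)a^{2C_d-3}+\frac{\Omega_r}{1+2C_d}\,a^{-4},
\label{lcdm}
\end{equation}
\nd where the cases $\lambda=0,1$ are obtained as limits.

For $V=bx^2-\lambda x+V_0$, the substitution $x=y\psi_y/(b\psi)$ gives $(y\partial_y)^2\psi-\lambda y\psi_y=b(y-V_0)\psi$. Hence
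\begin{equation}
\psi=y^{\lambda/2}\left[c_1I_\mu(2\sqrt{by})+c_2K_\mu(2\sqrt{by})\right],\qquad \mu^2=\lambda^2-4bV_0 ,
\end{equation}
\nd where $I_\mu$ and $K_\mu$ are the modified Bessel functions.

For $\lambda m=1$ with $m\ne1$, the Chini invariant vanishes \cite{Kamke}, and $u=xy^{-\lambda}$ separates the variables:
\begin{equation}
\int\frac{du}{1-bu^m}-\frac{y^{1-\lambda}}{1-\lambda}=\text{const}.
\end{equation}
\nd A translation of $x$ reduces the family (\ref{family}) to this case.

For $m=1/2$ and $\lambda=1$, let $v=(\sqrt x-b)/\sqrt y$. Then $y\,dv/dy=\sqrt{y}/(2\sqrt x)$, so that
\begin{equation}
\sqrt y\,e^{-v^2/2}-b\int e^{-v^2/2}dv=\text{const}.
\end{equation}

For $m=-1$, direct differentiation gives
\begin{align}
\lambda&=-\tfrac13: & P&=y^{2/3}, & v&=y^{1/3}\left(x-\tfrac34y\right), & \frac{dP}{dv}&=-\frac{3P^2+4v}{6b},\\
\lambda&=\tfrac13: & P&=y^{-1/3}\left(x-\tfrac32y\right), & v&=\tfrac32by^{-2/3}-\tfrac12P^2, & \frac{dP}{dv}&=\frac{2P^2+4v}{9b}.
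\end{align}
\nd Both equations have the form $P'=\alpha P^2+\beta v$, which $P=-\psi'/(\alpha\psi)$ turns into the Airy equation $\psi''=-\alpha\beta v\psi$.

The other three isolated points are the duals of these three. The points with $m=-1$ correspond to Eq. (\ref{abel}) with $N=0,1/2,-1$, whose solutions are tabulated in \cite{PZ}. This proves sufficiency in both theorems.

\subsection{A linear criterion}

The following criterion is due to Casale \cite{Casale}; see also Lei \cite{Lei}. We include a proof because our coefficients contain arbitrary real powers.

\begin{lemma}\label{L1}
Let $K\supset\mathbb C$ be a field of meromorphic functions of $(\xi,v)$, closed under both partial derivatives, and let $f\in K$. If $dv/d\xi=f$ is solvable, there is $R\in K$ such that
\begin{equation}
R_\xi+fR_v+2f_vR+f_{vvv}=0.
\label{schw}
\end{equation}
\end{lemma}

\begin{proof}
Let $X=\partial_\xi+f\partial_v$ and let $I$ be the first integral, so that $I_v\ne0$. Introduce indeterminates $z_j$ standing for $\partial_v^jI$. Extend $X$ to them by $Xz_0=0$ and $X\partial_v=\partial_vX-f_v\partial_v$. Each $Xz_j$ is linear in $z_1,\dots,z_j$. For $U=z_2/z_1$ and $\Sigma=\partial_vU-U^2/2$ we have
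\begin{equation}
Xz_1=-f_vz_1,\qquad XU=-f_vU-f_{vv},\qquad X\Sigma=-2f_v\Sigma-f_{vvv}.
\end{equation}
\nd The same computation shows that it is enough to find $W\in K$ with $XW=-f_vW-f_{vv}$, since then $R=W_v-W^2/2$ works. It is also enough to find a non-zero $\Gamma\in K$ with $X\Gamma=-jf_v\Gamma$ for some $j\ne0$, since then $W=\Gamma_v/(j\Gamma)$ works.

Let $l$ be minimal such that $\partial_vI,\dots,\partial_v^lI$ are algebraically dependent over $K$. Their relations form an $X$-stable principal ideal $(P)$ of $K[z_1,\dots,z_l]$. As $X$ does not raise degrees, $XP=\chi P$ with $\chi\in K$. If $l=1$, then $P$ has two monomials of different degrees, and the ratio of their coefficients is a suitable $\Gamma$. If $l>1$, we replace $P$ by a homogeneous component containing $z_l$, which satisfies the same equation.

For $j\ge1$ define $K$-linear derivations by $e_jz_i=\partial_v^i(z_0^{j+1})|_{z_0=0}$. They are induced by the substitutions $I\to I+\epsilon I^{j+1}$, so they commute with $X$ and obey $[e_i,e_j]=(j-i)e_{i+j}$. We have $e_jz_i=0$ for $i\le j$ and $e_jz_{j+1}=(j+1)!\,z_1^{j+1}$. Their common kernel therefore consists of the expressions in $z_1$ alone. Moreover, $e_j$ preserves homogeneity and lowers by $j$ the weight in which $z_i$ counts $i-1$.

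Applying these derivations repeatedly, we may assume that $P\notin K[z_1]$ but $e_jP\in K[z_1]$ for all $j$. The commutation relations then give $e_jP=0$ for $j\ge3$. Now $e_1U=2z_1$ and $e_2\Sigma=6z_1^2$, while all other $e_jU$ and $e_j\Sigma$ vanish. Hence, up to a power of $z_1$ and a factor in $K$, the polynomial $P$ is $U-W$ or $\Sigma+\Gamma U-R$, with $W,\Gamma,R\in K$. The derivation $X$ must multiply these expressions by $-f_v$ and $-2f_v$, respectively. In the first case $W$ is as required. In the second case $X\Gamma=-f_v\Gamma$, so either $\Gamma\ne0$ is as required, or $\Gamma=0$ and $R$ solves Eq. (\ref{schw}).
\end{proof}

Eq. (\ref{schw}) is the equation obeyed by the Schwarzian derivative $\{I;v\}$. It is therefore covariant under a change $v=v(\tau)$, with $R$ replaced by $R\,(dv/d\tau)^2+\{v;\tau\}$.

\subsection{Generic exponents}

Let $m\ne0,1$ and write $V=x^m-\sigma x+V_0+V_1(x)$, with $V_0$ constant. We consider two situations:
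\begin{itemize}
\item[(a)] $V_0=0$ and $V_1=(\sigma-\lambda)x$, which is Eq. (\ref{main});
\item[(b)] $m>1$, and $V_1$ is a finite combination of powers of $x$ and of $x-x_0$, with $V_1=o(x^m)$ as $x\to\infty$.
\end{itemize}
\nd Put $Y=y-V_0$ and $u=xY^{-\sigma}$, and define $\tau$ by $dY/d\tau=Y^\sigma(1+V_0/Y)$. The equation $y\,dx/dy=y-V$ becomes
\begin{equation}
\frac{du}{d\tau}=g\equiv1-u^m-\frac{V_1(Y^\sigma u)}{Y}-\sigma V_0Y^{\sigma-2}u .
\label{g}
\end{equation}
\nd We expand at fixed $u$ in descending real powers of $\zeta=Y^{1-\sigma}$, and call the highest exponent the order. The derivative $\partial_\tau$ lowers a non-zero order by exactly one.

\begin{lemma}\label{L2}
Suppose that $g=1-u^m+\epsilon Y^{-p}u^{m_1}+(\text{lower order})$, where $\epsilon\ne0$ and $Y^{-p}=\zeta^{-\delta}$ with $\delta>0$. If $m_1\ne m-1$ and $p\notin\mathbb Z$, the equation is not solvable.
\end{lemma}

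\begin{proof}
Assume that it is solvable. Let $K$ be generated by $x$, $Y$ and the powers occurring in $V$. In the coordinates $(\ln u,Y)$ the partial derivatives are $x\partial_x$ and $\partial_Y+(\sigma x/Y)\partial_x$, which preserve $K$. The slope $dY/d\ln u=x(1+V_0/Y)/g$ belongs to $K$. We apply Lemma \ref{L1} and pass from $Y$ to $\tau$. This gives $R\in Y^{2\sigma}K=\zeta^{-2}K$ with
\begin{equation}
-R_u=\varphi R_\tau+2\varphi_\tau R+\varphi_{\tau\tau\tau},\qquad\varphi=1/g .
\label{Ru}
\end{equation}

Every term in the expansion of an element of $K$ has the form $x^r\rho(u^m)$, with $\rho$ rational. Indeed, this holds for the generators and is preserved by the field operations. Such a term equals $Y^{\sigma r}u^r\rho(u^m)$, and it can be independent of $u$ only if $\sigma r\in\mathbb Z$. Therefore:
\begin{equation}
\text{a term of $R$ that is independent of $u$ is proportional to $\zeta^{-2}Y^j$, with $j\in\mathbb Z$.}
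\label{star}
\end{equation}

The left side of Eq. (\ref{Ru}) is a derivative in $u$, so every coefficient on the right has zero residue at $u=1$. On the other hand,
\begin{equation}
\Res_{u=1}\frac1{1-u^m}=-\frac1m\ne0,\qquad \Res_{u=1}\frac{u^{m_1}}{(1-u^m)^2}=\frac{m_1-m+1}{m^2}\ne0 .
\end{equation}
\nd Thus $\varphi$, $\varphi_\tau$ and $\varphi_{\tau\tau\tau}$, of orders $0$, $-\delta-1$ and $-\delta-3$, all have leading coefficients with non-zero residue.

Let $\gamma$ be the order of $R$, with $\gamma=-\infty$ if $R=0$. If $\gamma<-\delta-2$, the term $\varphi_{\tau\tau\tau}$ dominates and leaves a residue. Hence $\gamma\ge-\delta-2$. The right side of Eq. (\ref{Ru}) then has order at most $\gamma-1$, so the leading coefficient of $R$ is constant. The value $\gamma=-\delta-2$ contradicts (\ref{star}), because $p\notin\mathbb Z$. If $\gamma>-\delta-2$ and $\gamma\ne0$, the term $\varphi R_\tau$ dominates and leaves a residue.

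It remains to consider $R=R_0+R_1$, with $R_0$ a non-zero constant and $R_1$ of order $\gamma_1<0$. If $\gamma_1<-\delta$, the term $2\varphi_\tau R_0$ dominates and leaves a residue. Otherwise the leading coefficient of $R_1$ is constant, as before. If $\gamma_1>-\delta$, the term $\varphi\,\partial_\tau R_1$ dominates and leaves a residue. If $\gamma_1=-\delta$, then $R$ has two terms independent of $u$ whose ratio is proportional to $Y^{-p}$. This contradicts (\ref{star}).
\end{proof}

In situation (a) we have $m_1=1$, $p=1-\sigma$ and $\delta=1$. Consequently,
\begin{equation}
\text{Eq. (\ref{main}) is not solvable if}\quad \sigma\notin\mathbb Z,\quad m\ne2\quad\text{and}\quad\lambda m\ne1 .
\label{generic}
\end{equation}

\begin{proof}[Proof of necessity in Theorem \ref{T2}]
Rescale so that $b=1$. Choose $x_0$ so that the large-$x$ expansion of $V-(x+x_0)^m+\sigma(x+x_0)$ has no term $x^{m-1}$. Call its constant term $V_0$ and the remainder $V_1$.

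If $x_0=0$ or $m$ is an integer, $V_1$ is a finite sum of positive powers. Otherwise $x^{m-1}$ occurs in $V$, so $m>2$. The binomial term $x^{m-\lfloor m\rfloor}$ then survives in $V_1$, since $V$ has no exponent in $(0,1)$. In all cases, either $V_1=0$ or its leading exponent satisfies $0<m_1<m$ and $m_1\ne m-1$.

Taking $x+x_0$ as the new variable, we are in situation (b). If $V_1\ne0$, Lemma \ref{L2} applies with $p=1-m_1/m\in(0,1)$, since the last term of Eq. (\ref{g}) has lower order. If $V_1=0$, $V_0\ne0$ and $m\ne2$, it applies with $m_1=1$ and $p=2-\sigma\in(1,2)$. Solvability thus requires $V_1=0$, together with $V_0=0$ or $m=2$.
\end{proof}

\subsection{Resonant exponents}

For Theorem \ref{T1} we still have to treat integer values of $\sigma$. The next obstruction comes from an expansion in powers of the correction term.

\begin{lemma}\label{L3}
Let $\sigma$ be an integer with $\sigma\ge3$ or $\sigma\le-1$, and let Eq. (\ref{main}) be solvable. Then $\lambda\ne1$. If in addition $\sigma\ne-1$, then $2\kappa$ is a positive integer or $-2\nu$ is an integer $\ge3$.
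\end{lemma}

\begin{proof}
Set $b=1$, $z=x/y$ and $\ell=1-(1-\lambda)z$, so that $y\,dz/dy=\ell-z^my^{m-1}$. Let $\theta=z^m\ell^{-\nu-1}$ if $\lambda\ne1$, and $\theta=z^me^{(m-1)z}$ if $\lambda=1$. Define $\eta$ by $\theta/\eta=z^my^{m-1}/\ell$. Then
\begin{equation}
\frac{d\ln\eta}{dz}=-\frac{m-1}{\ell}\,\frac{\theta/\eta}{1-\theta/\eta}.
\end{equation}
\nd We apply Lemma \ref{L1} with $K=\mathbb C(z,\theta/\eta)$ and $v=\ln\eta$. Expand $R=\sum_{j\ge j_0}R_j\eta^{-j}$, where $R_j\in\theta^j\mathbb C(z)$. Eq. (\ref{schw}) becomes
\begin{equation}
R_j'=-\frac{m-1}{\ell}\Big[\sum_{i\ge1}(j+i)\,\theta^iR_{j-i}+\max(j,0)^3\,\theta^j\Big].
\label{rec}
\end{equation}

We say that $\theta^j/\ell$ is exact if it has a primitive in $\theta^j\mathbb C(z)$. We claim that $\theta^2$ is rational, or $\theta/\ell$ is exact, or $\theta^2/\ell$ is exact. Suppose that the first two alternatives fail.

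If the first non-zero coefficient has $j_0<0$, it is a constant, so $\theta^{j_0}$ is rational. Then $R_{j_0+1}\in\theta\,\mathbb C(z)$ and $R_{j_0+1}'=-(m-1)(j_0+2)R_{j_0}\theta/\ell$. This forces $j_0=-2$, a contradiction. So we may take $j_0=0$, and $R_0$ is a constant. The equation for $j=1$ reads $R_1'=-(m-1)(2R_0+1)\theta/\ell$. It gives $R_0=-1/2$, and also $R_1=0$ because $\theta$ is not rational. The equation for $j=2$ is then $R_2'=-6(m-1)\theta^2/\ell$, which proves the claim.

Suppose that $\theta^j/\ell=(z\theta^jP)'$, with $P$ rational and $j\in\{1,2\}$. With $\alpha=jm+1$ and $\beta=-j(\nu+1)$, this means
\begin{equation}
z\ell P'+(\alpha\ell+\beta z\ell')P=1\quad(\lambda\ne1),\qquad zP'+[\alpha+j(m-1)z]P=1\quad(\lambda=1).
\end{equation}
\nd The only possible finite poles of $P$ are at $z=0$ and $\ell=0$, and their orders must be $\alpha$ and $\beta$, respectively. By the hypothesis on $\sigma$, $\alpha$ is not a positive integer.

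For $\lambda=1$, $P$ would be a polynomial, which is impossible by degree. As $\theta^2$ is not rational in that case either, we conclude that $\lambda\ne1$.

For $\lambda\ne1$, a pole at $\ell=0$ makes $\beta$ a positive integer, so $-2\nu$ is an integer $\ge3$. If $P$ is a polynomial, its degree is $-\alpha-\beta=j\kappa-1$, so $2\kappa$ is a positive integer. Finally, if $\theta^2$ is rational and $\sigma\ne-1$, then $m=-1/2$ and $2\nu\in\mathbb Z$. The conclusion then follows from $2\kappa=2\nu+3$.
\end{proof}

The last obstruction concerns the Abel equation.

\begin{lemma}\label{L4}
Eq. (\ref{abel}) is not solvable if $N$ is an integer with $N\ge3$ or $N\le-2$.
\end{lemma}

\begin{proof}
Rescale so that $A_2=1$, and put $k=N-1$. The equation is $ww'=w+h^k$.

\emph{Step 1: there is no algebraic solution.} We use sums of Puiseux series, as in \cite{Demina}. Suppose that $w_1,\dots,w_J$ are the branches of an algebraic solution. The equation allows no poles at finite $h\ne0$, so $\sum w_i$ is a Laurent polynomial. We compute its coefficient $c_1$ of $h$ in two ways.

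Consider first $h\to\infty$ if $N\ge3$, and $h\to0$ if $N\le-2$. The only possible dominant balance is $ww'\sim h^k$. Integration gives $w^2/2=h^N/N+\int w\,dh$. For $N=-2$ the integral contains a logarithm, which is a contradiction. Otherwise
\begin{equation}
w_i=\pm\sqrt{2/N}\,h^{N/2}+\frac{2h}{N+2}+o(h),\qquad\text{so that}\qquad c_1=\frac{2J}{N+2}.
\label{trace}
\end{equation}

Now consider the opposite end. If $N\le-3$, each branch is $h+o(h)$ or $o(h)$ as $h\to\infty$. Thus $c_1\ge0$, contradicting Eq. (\ref{trace}).

If $N\ge3$, each branch at $h=0$ is either $w_i(0)+h+o(h)$ or asymptotic to $-h^k$. At most one is of the second kind. Indeed, the difference of two such branches would have logarithmic derivative $-h^k/(w_1w_2)\sim-h^{-k}$, which is impossible for a Puiseux series when $k\ge2$. So $c_1$ equals $J$ or $J-1$. By Eq. (\ref{trace}), this means $N=0$ or $J=1+2/N$, and both are impossible.

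\emph{Step 2: the form of $R$.} Suppose that the equation is solvable, and take $R\in\mathbb C(h,w)$ from Lemma \ref{L1}:
\begin{equation}
R_h+\frac{h^k}{w}R_w-\frac{2h^k}{w^2}R+R_w=\frac{6h^k}{w^4}.
\label{Rabel}
\end{equation}
\nd If $R$ had a pole along a curve $w=w_1(h)\not\equiv0$, the most singular term of this equation would make $w_1$ an algebraic solution. Hence $R$ is a finite sum $\sum_{j\le L}r_j(h)w^j$, with rational $r_j$ and $r_L\ne0$. The coefficients obey
\begin{equation}
r_j'+(j+1)r_{j+1}+jh^kr_{j+2}=6h^k\delta_{j,-4}.
\end{equation}
\nd Solving upwards gives $r_j=0$ for $j<-2$, and then
\begin{equation}
r_{-2}=-\tfrac32,\qquad r_{-1}=h^{-k},\qquad r_0=-\tfrac12h^{-2k}.
\end{equation}
\nd Solving downwards, $r_L$ is constant. If $N\ge3$, all the $r_j$ are then polynomials by induction, contradicting $r_{-1}=h^{-k}$. If $N\le-2$, the same induction shows that the $r_j$ are Laurent polynomials with $r_j=O(h^{L-j})$ at infinity. The value of $r_0$ then gives $L\ge-2k\ge6$.

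\emph{Step 3: the case $N\le-2$.} Give $h$ weight $2$ and $w$ weight $N$. The first three terms of Eq. (\ref{Rabel}) lower the weight by $2$, the fourth raises it by $|N|$, and the right side has positive weight. Let $w^2Q_0$ be the part of $R$ of lowest weight $\omega$, so that $\omega\le LN\le6N$. Let $w^2Q_1$ be the part of weight $\omega+2-N$. Denote by $\partial$ the derivative in $h$ at fixed $\mathcal E=w^2/2-h^N/N$. The parts of Eq. (\ref{Rabel}) of the negative weights $\omega-2$ and $\omega-N$ are
\begin{equation}
\partial Q_0=0,\qquad \partial Q_1=-w^{-2}\,\partial_w(w^2Q_0).
\end{equation}
\nd The first equation gives $Q_0=c_0\mathcal E^\mu$, with $c_0\ne0$ and $\mu=\omega/(2N)-1\ge2$. Since $\partial(hw)=(1+N/2)w-N\mathcal E/w$, the second becomes
\begin{equation}
\partial Q_1=-c_0\mathcal E^{\mu-1}\left[\left(\mu+1+\frac2N\right)w-\frac2N\,\partial(hw)\right].
\end{equation}
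\nd The coefficient $\mu+1+2/N$ is positive. So, on the curve $w^2=1+2h^N/N$, the function $w$ has a primitive that is rational in $h$ and $w$. Its odd part in $w$ is $wP(h)$, with $P$ rational and
\begin{equation}
P'+\frac{(w^2)'}{2w^2}P=1 .
\end{equation}
\nd The coefficient of $P$ has simple poles, with residue $1/2$ at the $|N|$ zeros of $w^2$ and residue $N/2<0$ at $h=0$. Comparing leading terms, $P$ vanishes at all these points and has no finite poles. It is therefore a polynomial of degree at least three. At infinity, however, the equation forces degree one.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T1}]
Let Eq. (\ref{main}) be solvable, with $m\ne0,1,2$ and $\lambda m\ne1$. These conditions are invariant under the duality (\ref{dual}), and the last one excludes $\kappa=1$. By (\ref{generic}), $\sigma$ is an integer. By duality we may assume that $\sigma\ge3$ or $\sigma=-1$.

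Let $\sigma\ge3$. Lemma \ref{L3} applies to the equation and to its dual, so $\lambda\ne0,1$ and $\kappa\tilde\kappa=1$. For either equation, the second alternative of the lemma implies $\kappa\le-1/2-m\le0$. Both equations thus satisfy the same alternative.

If $\kappa>0$, both $2\kappa$ and $2/\kappa$ are integers, so $\kappa=1/2$ or $\tilde\kappa=1/2$. The equation is then equivalent to Eq. (\ref{abel}) with $N=\sigma\ge3$ or $N=1-\sigma\le-2$. This contradicts Lemma \ref{L4}.

If $\kappa<0$, both $M=-2\nu$ and $\tilde M=-2\tilde\nu$ are integers $\ge3$. With $r=(\sigma-1)/\sigma$ we have $1-\lambda=2r/M$ and $\lambda=2/(r\tilde M)$. Adding these gives
\begin{equation}
2\tilde Mr^2-M\tilde Mr+2M=0 .
\end{equation}
\nd By the rational root theorem, $P=2M/r$ is an integer multiple of $\sigma$, and $Q=2r\tilde M$ is an integer multiple of $\sigma-1$. They satisfy $4/P+4/Q=1$, that is, $(P-4)(Q-4)=16$. The only possibilities are
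\begin{equation}
(P,Q,\sigma)=(5,20,5),\quad(6,12,3),\quad(12,6,3),\quad(12,6,4).
\end{equation}
\nd They give $M=2$, $M=2$, $\tilde M=9/2$ and $M=9/2$, respectively. None of these is allowed.

Finally, let $\sigma=-1$. Lemma \ref{L3} gives $\lambda\ne1$, so we have Eq. (\ref{abel}) with $N=\kappa=2\lambda/(\lambda-1)$, and $N\ne1,2$. If $N$ is an integer, Lemma \ref{L4} leaves $N=0$ and $N=-1$, that is, $\lambda=0$ and $\lambda=1/3$. If $N$ is not an integer, we use the third transformation of Section 2 backwards. It leads to Eq. (\ref{main}) with new parameters $m'=1/N$ and $\lambda'=N/(2-N)$, for which $\lambda'm'\ne1$. Now (\ref{generic}) forces $m'=2$, so $\lambda=-1/3$. These three points and their duals are the six isolated entries of the table.
\end{proof}

\subsection{Cosmic history}

We call the solution with $x=1$ at $a=1$ \emph{past-complete} if it exists for all $0<a\le1$ and has $\rho_m\ge0$, that is, $x\ge4y$. The deceleration parameter is
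\begin{equation}
q=-1+2\left(\lambda-bx^{m-1}+\frac yx\right).
\label{q}
\end{equation}

\begin{proposition}\label{P1}
Let $b\ne0$ and $n\ne0$. A past-complete solution requires $n<0$ and $C_d<0$. Conversely, suppose that $n<0$, $C_d<0$ and $0<\lambda-b<1/2$. Then, for all sufficiently small $\Omega_r$, the solution is past-complete, decelerates at early times and accelerates today.
\end{proposition}

\begin{proof}
On a past-complete solution, $x\to\infty$ as $y\to\infty$. Let $m>1$. Since $y\le x/4$, we have $dx/d\ln y\sim-bx^m$. For $b>0$ this contradicts $x\to\infty$, and for $b<0$ it makes $x$ diverge at finite $y$. Hence $m<1$, and
\begin{equation}
\frac{d\ln(x/y)}{d\ln y}=\lambda-1+\frac yx-bx^{m-1}\le-\frac{C_d}{2}+o(1).
\label{ratio}
\end{equation}
\nd If $C_d>0$, this gives $x/y\to0$, a contradiction. The value $C_d=0$ is excluded by $b\ne0$.

For the converse, note that $\lambda>3/4$ and $b>0$. For $x\ge1$ we have $(\lambda-b)x\le dx/d\ln y\le y+\lambda x$. So the solution exists for all $a\le1$, and $x\ge(4y/\Omega_r)^{\lambda-b}$. Wherever $x=4y$, the derivative in Eq. (\ref{ratio}) equals $-C_d/2-bx^{m-1}$. This is positive for $x>x_1$, with $x_1\ge1$ independent of $\Omega_r$. For $x\le x_1$ we have $4y\le\Omega_rx_1^{1/(\lambda-b)}<1\le x$ when $\Omega_r$ is small. Thus $x/y$ never descends to $4$. By Eq. (\ref{q}), $q>1/2$ at early times, while today $q=-1+2(\lambda-b)+\Omega_r/2<0$.
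\end{proof}

\section{Discussion and conclusions}

We have determined when the multicomponent entropic-force model can be solved exactly. The answer is explicit for each of the exponents integrated numerically in \cite{AZ}. The cases $n=\pm2$ are solvable for every $C_d$; the case $n=2$ includes the logarithmic correction to the Bekenstein--Hawking entropy. The case $n=1$ is solvable only for $C_d=1/6$, and the case $n=-1$ only for $C_d=-5/2$, $-7/6$, $-1/2$ and $1/6$. Outside the table of Theorem \ref{T1}, no combination of differentially algebraic functions gives the general solution, even implicitly. Theorem \ref{T2} shows that several subdominant corrections give a solvable model only when they combine into the polynomial (\ref{family}).

Proposition \ref{P1} gives an analytical reason for the preference for $d-\Delta<0$ seen in \cite{AZ}. It also agrees with the warning in \cite{ZT2} that the single-fluid model with a subdominant term should be used only at late times. The additional condition $C_d<0$ means that $A$ and $B$ have opposite signs, which is a difficulty for the thermodynamic interpretation. The solvable models that meet both conditions are the family (\ref{lcdm}) with $C_d<0$, the arc $-2<n<0$ of the hyperbola, and the two points $n=-1$ with $C_d=-1/2$ or $-7/6$.

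Our theorems concern the general solution of the background equation, and they do not exclude isolated particular solutions in closed form. They do not cover several dominant corrections, or formulations in which matter and radiation are conserved separately, such as that of \cite{Ren}. We have made no comparison with observations. The exact solutions can be used for that purpose, and as tests of the numerical methods needed in the remaining cases.

\begin{thebibliography}{99}
\bibitem{EFS1} D. A. Easson, P. H. Frampton and G. F. Smoot, Entropic accelerating universe, Phys. Lett. B 696, 273 (2011).
\bibitem{EFS2} D. A. Easson, P. H. Frampton and G. F. Smoot, Entropic inflation, Int. J. Mod. Phys. A 27, 1250066 (2012).
\bibitem{BS} S. Basilakos and J. Sol\`a, Entropic-force dark energy reconsidered, arXiv:1402.6594.
\bibitem{ZT1} D. J. Zamora and C. Tsallis, Thermodynamically consistent entropic-force cosmology, Phys. Lett. B 827, 136967 (2022).
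\bibitem{GS} H. Gohar and V. Salzano, On the foundations of entropic cosmologies: inconsistencies, possible solutions and dead end signs, arXiv:2307.01768.
\bibitem{KK} N. Komatsu and S. Kimura, Entropic cosmology for a generalized black-hole entropy, Phys. Rev. D 88, 083534 (2013).
\bibitem{ZT2} D. J. Zamora and C. Tsallis, Thermodynamically consistent entropic late-time cosmological acceleration, arXiv:2201.03385.
\bibitem{AZ} F. Abaca and D. J. Zamora, Multicomponent holographic dark energy model with generalized entropy, arXiv:2401.17324.
\bibitem{Ren} Y. Ren, X. Yang, X. Zhang, S. Chen, Y. Shi and H. Iminniyaz, Theoretical consistency and observational constraints on entropic cosmology, arXiv:2610.40205.
\bibitem{MO} J. Moulin Ollagnier, Liouvillian integration of the Lotka--Volterra system, Qual. Theory Dyn. Syst. 2, 307 (2001).
\bibitem{CGL} L. Cair\'o, H. Giacomini and J. Llibre, Liouvillian first integrals for the planar Lotka--Volterra system, Rend. Circ. Mat. Palermo 52, 389 (2003).
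\bibitem{Demina} M. V. Demina, Integrability and solvability of polynomial Li\'enard differential systems, arXiv:2110.14306.
\bibitem{Kamke} E. Kamke, \emph{Differentialgleichungen: L\"osungsmethoden und L\"osungen}, Vol. I (Leipzig, 1951).
\bibitem{PZ} A. D. Polyanin and V. F. Zaitsev, \emph{Handbook of Exact Solutions for Ordinary Differential Equations}, 2nd ed. (Chapman \& Hall/CRC, 2003).
\bibitem{Casale} G. Casale, Feuilletages singuliers de codimension un, groupo\"{\i}de de Galois et int\'egrales premi\`eres, Ann. Inst. Fourier 56, 735 (2006).
\bibitem{Lei} J. Lei, On the classification of polynomial differential operators, arXiv:1104.4525.
\end{thebibliography}

\end{document}
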